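\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}
\title{The exact range of the averaging formula for braces and pre-Lie rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smoktunowicz's averaging formula gives a correspondence between $\F_p$-braces and pre-Lie algebras of nilpotency index $k$ when $p>2^k$. It is shown that the formula is governed by the degree $d$ of $a*b$ as a function of $a$, and the exact domain of the correspondence is found. The correspondence holds whenever $2d\le p$, with no restriction on cardinality or nilpotency, and whenever $k\le p+1$. Both bounds are best possible for every prime, even if other formulas are allowed. As an application, for odd $p$ the formula is shown to work for all right nilpotent braces of cardinality $p^n$ if and only if $n^2<4p$. It works for all braces of cardinality $p^n$ if $n^2<p$.
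\end{abstract}

Our starting point is a theorem of Smoktunowicz \cite{S1}, which carries out a suggestion of Rump \cite{Rump}. If $A$ is a strongly nilpotent $\F_p$-brace of nilpotency index $k$, and $p>2^k$, then the product $-\sum_{i=0}^{p-2}2^{-i}((2^ia)*b)$ makes $A$ a pre-Lie algebra. Moreover, this construction is inverse to the group of flows of Agrachev and Gamkrelidze \cite{AG}.

In \cite{S2} the number $2$ was replaced by a primitive root. The formula then becomes
\begin{equation}\label{av}
a\cdot b=\frac1{p-1}\sum_{\omega\in\mu}\omega^{-1}\bigl((\omega a)*b\bigr),
\end{equation}
where $\mu$ is the group of $(p-1)$-th roots of unity in the ring $\Z_p$ of $p$-adic integers. The correspondence was proved there for braces of cardinality $p^n$ and index $k$ with $k<p$ and $n+1<p$. Trappeniers \cite{Tr} used logarithms to obtain a correspondence for braces of $p$-power order and left nilpotency class less than $p$, in particular for all braces of cardinality $p^n$ with $n<p$. He also treated skew braces, and extended the averaging method to them. Pre-Lie rings on certain factors of a brace were constructed in \cite{SS}.

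These results compare $p$ with the size or the nilpotency class of the brace. On the other hand, two-sided braces correspond to radical rings for every $p$ and every class \cite{rump}. We explain this fact and Smoktunowicz's theorem together, using the \emph{degree} of a brace, that is, the degree of $a*b$ as a polynomial function of $a$. The results below concern braces whose additive group is a $p$-group, finite or not.

\begin{itemize}
\item The product (\ref{av}) is biadditive if and only if the degree is less than $p$ (Proposition \ref{biadd}). Such a brace is the truncated group of flows of a pre-Lie ring if and only if one explicit obstruction vanishes. This gives the exact domain of the correspondence (Theorem \ref{corr}).
\item There is a one-to-one correspondence in degree $d$ whenever $2d\le p$, with no nilpotency assumption (Corollary \ref{cordeg}). If $2d>p$, no natural formula gives a pre-Lie product (Theorem \ref{nodeg}).
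\item The condition $p>2^k$ can be replaced by $k\le p+1$ (Corollary \ref{corind}). If $k\ge p+2$, no bijection preserves both the cardinality and the number of generators (Theorem \ref{noind}).
\item Formula (\ref{av}) works for all right nilpotent braces of cardinality $p^n$ if $n<2\sqrt p$, and for odd $p$ this bound is exact. It works for all braces of cardinality $p^n$ if $n<\sqrt p$ (Theorem \ref{order} and Proposition \ref{examples}). This answers Question 1 of \cite{S1} with an explicit bound.
\end{itemize}

Our correspondence and that of \cite{Tr} have different domains: braces of degree $2$ can have arbitrarily large class, while braces of class less than $p$ can have degree at least $p$.

For braces which are not right nilpotent we determine the bound on $n$ only up to a constant factor. We show that (\ref{av}) can fail when $p\ge 5$ and $n\ge\frac32(\sqrt p+3)$, and we leave the following open.

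\begin{question}
Does (\ref{av}) define a pre-Lie ring on every brace of cardinality $p^n$ with $n\le(\frac32-o(1))\sqrt p$?
\end{question}

For the passage back to braces we use the symmetric operations of Oudom and Guin \cite{OG} and of Lada and Markl \cite{LM}. In characteristic zero, Dotsenko, Shadrin and Vallette \cite{DSV} expressed the group of flows through these operations, and our formula (\ref{flow}) is a truncation of theirs. Verstraete \cite{Ve} obtained such a group in any characteristic for complete pre-Lie algebras equipped with divided powers. Here neither completeness nor divided powers are assumed.

\section{Background information}

A (left) \emph{brace} is an abelian group $(A,+)$ with a second group operation $\circ$ such that $a\circ(b+c)+a=a\circ b+a\circ c$. Put $\lambda_ab=a\circ b-a$ and $a*b=\lambda_ab-b$. To give a brace structure on $(A,+)$ is the same as to give automorphisms $\lambda_a$ of $(A,+)$ with
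\begin{equation}\label{brace}
\lambda_{a+\lambda_ab}=\lambda_a\lambda_b\qquad(a,b\in A).
\end{equation}
Write $U*V$ for the additive subgroup generated by the elements $u*v$. Starting from $A^1=A^{(1)}=A^{[1]}=A$, define
\[A^{i+1}=A*A^i,\qquad A^{(i+1)}=A^{(i)}*A,\qquad A^{[i+1]}=\sum_{j=1}^iA^{[j]}*A^{[i+1-j]}.\]
These are descending chains of left ideals, that is, of subgroups invariant under all $\lambda_a$. The brace is \emph{left}, \emph{right} or \emph{strongly nilpotent} if the respective chain reaches zero. The least $k$ with $A^{[k]}=0$ is the \emph{nilpotency index}. A brace of cardinality $p^n$ satisfies $A^{n+1}=0$ \cite{rump}, and a brace which is both left and right nilpotent is strongly nilpotent \cite{Engel}.

A \emph{pre-Lie ring} is an abelian group with a biadditive product such that $L_aL_b-L_bL_a=L_{[a,b]}$, where $L_ab=a\cdot b$ and $[a,b]=a\cdot b-b\cdot a$. The three chains are defined as for braces, and strongly nilpotent pre-Lie rings are called \emph{nilpotent}.

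Throughout, $p$ is a prime. We speak of \emph{$p$-braces} and \emph{pre-Lie $p$-rings} when every element has additive order a power of $p$, and of \emph{$\F_p$-braces} when $pA=0$. An abelian $p$-group is a $\Z_p$-module, and every additive map from it to a $\Z_p$-module is $\Z_p$-linear.

Let $\Z_p[A]$ be the group ring of $(A,+)$, with basis $[a]$, $a\in A$, and augmentation ideal $I$. Put $\delta_a=[a]-1$, so that $I^n$ is spanned by the products $\delta_{a_1}\cdots\delta_{a_n}$. A function $f$ from $A$ to a $\Z_p$-module is extended linearly to $\Z_p[A]$. It has \emph{degree at most $d$} if $f(I^{d+1})=0$.

\begin{definition}
The degree of a $p$-brace $A$ is the degree of $\lambda:A\to\End(A)$. Thus $A$ has degree at most $d$ if, for all $a_0,\dots,a_d,b\in A$,
\[\sum_{S\subseteq\{0,\dots,d\}}(-1)^{|S|}\Bigl(\Bigl(\sum_{i\in S}a_i\Bigr)*b\Bigr)=0.\]
\end{definition}

The braces of degree at most $1$ are the two-sided ones. In the next standard lemma, and later, $a^{\times n}$ stands for $n$ arguments equal to $a$.

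\begin{lemma}\label{polar}
Let $d<p$. A function $f$ has degree at most $d$ if and only if $f(a)=\sum_{n=0}^df_n(a^{\times n})/n!$, where each $f_n$ is symmetric and multiadditive. The maps $f_n$ are unique.
\end{lemma}
\begin{proof}
The function $a\mapsto f_n(a^{\times n})/n!$ takes the value $f_n(a_1,\dots,a_n)$ on $\delta_{a_1}\cdots\delta_{a_n}$ and vanishes on $I^{n+1}$. This gives sufficiency and uniqueness. If $f(I^{d+1})=0$, then $f_d(a_1,\dots,a_d)=f(\delta_{a_1}\cdots\delta_{a_d})$ is multiadditive, because $\delta_{a+b}=\delta_a+\delta_b+\delta_a\delta_b$. Subtract $f_d(a^{\times d})/d!$ and use induction.
\end{proof}

Suppose that $A$ has a biadditive product. For a multiadditive map $F$ with values in $\End(A)$ put
\[(\nabla_cF)(a_1,\dots,a_n)=L_cF(a_1,\dots,a_n)-\sum_{i=1}^nF(a_1,\dots,c\cdot a_i,\dots,a_n).\]
Following \cite{OG,LM}, define $C_0=\id$ and $C_{n+1}(c,a_1,\dots,a_n)=(\nabla_cC_n)(a_1,\dots,a_n)$. For example, $C_1(a)=L_a$ and $C_2(a,b)=L_aL_b-L_{a\cdot b}$.

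In a pre-Lie ring every $C_n$ is symmetric. Indeed, $\nabla_b\nabla_c-\nabla_c\nabla_b=\nabla_{[b,c]}$, so $C_{n+2}(b,c,-)=(\nabla_b\nabla_c-\nabla_{b\cdot c})C_n$ is symmetric in $b,c$, and symmetry in the last $n+1$ arguments follows by induction. We say that a pre-Lie ring has \emph{degree at most $d$} if $C_{d+1}=0$. Then $C_n=0$ for all $n>d$. The pre-Lie rings of degree at most $1$ are the associative rings.

\section{From braces to pre-Lie rings}

Let $A$ be a $p$-brace. For $a\in A$ let $u\mapsto{}^au$ be the automorphism of $\Z_p[A]$ induced by $\lambda_a$. Then (\ref{brace}) reads
\begin{equation}\label{trans}
\lambda([a]\,{}^au)=\lambda_a\lambda(u)\qquad(u\in\Z_p[A]).
\end{equation}
For a subgroup $T$ of $\mu$, define a linear map $\pi_T$ by $\pi_T[a]=|T|^{-1}\sum_{\omega\in T}\omega^{-1}[\omega a]$, and put
\[a\cdot_Tb=\lambda(\pi_T\delta_a)b=\frac1{|T|}\sum_{\omega\in T}\omega^{-1}\bigl((\omega a)*b\bigr).\]
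For $T=\mu$ this is (\ref{av}). If $p$ is odd, $pA=0$ and $T$ is generated modulo $p$ by $2$, it is the formula of \cite{S1}.

\begin{proposition}\label{biadd}
The product $\cdot_T$ is biadditive if and only if $A$ has degree at most $|T|$. In that case it coincides with (\ref{av}), and $a\cdot_Tb=M_1(a)b$, where $\lambda_a=\sum_nM_n(a^{\times n})/n!$ is the expansion from Lemma \ref{polar}.
\end{proposition}
\begin{proof}
Let $h=|T|$. If the degree is at most $h$, then $a\cdot_Tb=M_1(a)b$, because $\sum_{\omega\in T}\omega^{n-1}=0$ for $2\le n\le h$.

Conversely, biadditivity means that $\lambda(\pi_TI^2)=0$. The submodule $\pi_TI^2$ is invariant under all automorphisms of $(A,+)$. So by (\ref{trans}), $\lambda$ vanishes on the ideal $J$ generated by $\pi_TI^2$.

Let $B$ be a finite subgroup of $(A,+)$, and let $I_B$ be the augmentation ideal of $\Z_p[B]$. For $a\in B$ we have $\delta_{\omega a}\equiv\omega\delta_a$ modulo $I_B^2$. As $\omega^h=1$ for $\omega\in T$, it follows that $\pi_Tu\equiv u$ modulo $I_B^{h+2}$ for all $u\in I_B^{h+1}$. Hence $I_B^{h+1}\subseteq(J\cap\Z_p[B])+I_B^{h+2}$. The ring $\Z_p[B]$ is local and Noetherian, so Nakayama's lemma gives $I_B^{h+1}\subseteq J$. Every finite subset of $A$ lies in some $B$, and therefore $\lambda(I^{h+1})=0$.
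\end{proof}

To obtain the pre-Lie identity we differentiate (\ref{brace}). This produces polynomials of degree up to $2p-3$, which are not determined by their values on $A$, so we work with formal variables.

\medskip
\noindent{\bf Notation 1.} Let $A$ be an abelian $p$-group and $\tilde A=A[t_1,t_2,\dots]$. Multiadditive maps are extended to $\tilde A$ multilinearly over $\Z_p[t_1,t_2,\dots]$. A \emph{form of degree $n$} is a map $x\mapsto F(x^{\times n})$ on $\tilde A$, where $F$ is a multiadditive map on $A$ with values in $\End(A)$, not necessarily symmetric. A \emph{polynomial map} is a finite sum of forms. We write $f\equiv0$ if $f$ vanishes on $\tilde A$; the same then holds for its homogeneous components. The derivative $Df_x(v)$ is the coefficient of $t$ in $f(x+tv)$, where $t$ is a new variable.

\begin{lemma}\label{facts}
\begin{enumerate}
\item If a sum $f$ of forms of degree less than $p$ vanishes on $A$, then $f\equiv0$.
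\item Let $f$ be a form of degree $n$, where $0<n<2p$, such that $Df_x(b)=0$ for all $x\in\tilde A$ and $b\in A$. If $n=p$, assume also that $f$ vanishes on $A$. Then $f\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, symmetrise the forms and apply Lemma \ref{polar}. For the second, the polynomial $f(\sum t_ia_i)$ is homogeneous of degree $n$ and has zero partial derivatives. So all exponents occurring in it are divisible by $p$. It is therefore zero if $n\ne p$, and equal to $\sum t_i^pf(a_i)$ if $n=p$.
\end{proof}

\noindent{\bf Notation 2.} Let $M_0=\id$. For $0<n<p$ let $M_n$ be a symmetric multiadditive map in $n$ variables from $A$ to $\End(A)$, and put $M_p=0$. Define
\[\lambda_x=\sum_{n=0}^{p-1}\frac{M_n(x^{\times n})}{n!},\qquad L_a=M_1(a),\qquad a\cdot x=L_ax,\qquad a\circ x=a+\lambda_ax.\]
No brace or pre-Lie identity is assumed. For $b,c\in A$ define operators on polynomial maps by
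\[(X_cf)(x)=Df_x(c+c\cdot x),\qquad(Y_bf)(x)=Df_x(\lambda_xb).\]
They play the part of the right and left invariant vector fields of Lie theory. Put
\[P_c=X_c\lambda-L_c\lambda,\qquad E_b=Y_b\lambda-\lambda L_b.\]
Both maps have zero constant term. The components of $P_c$ have degree at most $p-1$, and the one of degree $n$ is
\begin{equation}\label{Pn}
\frac1{n!}\Bigl(M_{n+1}(c,x^{\times n})-(\nabla_cM_n)(x^{\times n})\Bigr).
\end{equation}
The components $E_{b,n}$ of $E_b$ have degree $n\le2p-3$. The \emph{obstruction} is the function $\kappa(a,b)=E_{b,p}(a)$ on $A\times A$. Explicitly,
\begin{equation}\label{kappa}
\kappa(a,b)=\sum_{j=2}^{p-1}\frac1{j!\,(p-j)!}\,M_{p+1-j}\bigl(M_j(a^{\times j})b,\ a^{\times(p-j)}\bigr).
\end{equation}
For $p=2$ the sum is empty. For a brace of degree less than $p$ we take the $M_n$ given by Lemma \ref{polar}. For a pre-Lie $p$-ring we take $M_n=C_n$ for $n<p$.

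\begin{lemma}\label{key}
For all $b,c\in A$ and $x\in\tilde A$,
\begin{equation}\label{keyeq}
(X_cE_b)(x)-L_cE_b(x)=(Y_bP_c)(x)+D\lambda_x\bigl(P_c(x)b\bigr)-P_c(x)L_b.
\end{equation}
\end{lemma}
\begin{proof}
Second derivatives are symmetric, so they cancel in $X_cY_b\lambda-Y_bX_c\lambda$. What remains at $x$ is
\[D\lambda_x\bigl((X_c\lambda)(x)b-L_c\lambda_xb\bigr)=D\lambda_x\bigl(P_c(x)b\bigr).\]
By definition, $X_cE_b-L_cE_b=X_cY_b\lambda-L_cY_b\lambda-P_cL_b$ and $Y_bP_c=Y_bX_c\lambda-L_cY_b\lambda$. Subtracting gives the result.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a $p$-brace of degree less than $p$, with the product (\ref{av}). Then
\begin{equation}\label{defect}
\kappa(a,b)=L_aL_b-L_{a\cdot b}-M_2(a,b)\qquad(a,b\in A).
\end{equation}
If $\kappa=0$, then $(A,+,\cdot)$ is a pre-Lie ring, $C_n=M_n$ for $n<p$, and $C_p=0$.
\end{theorem}
\begin{proof}
Fix $a\in A$. By Lemma \ref{facts}(1), the identity $\lambda_{a\circ x}=\lambda_a\lambda_x$ holds for all $x\in\tilde A$. Differentiating gives $D\lambda_{a\circ x}(\lambda_av)=\lambda_aD\lambda_x(v)$. With $v=\lambda_xb$ we obtain
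\begin{equation}\label{equiv}
E_b(a\circ x)=\lambda_aE_b(x)\qquad(a\in A,\ x\in\tilde A).
\end{equation}
Taking $x=0$ shows that $E_b$ vanishes on $A$. Hence
\[0=\frac1{p-1}\sum_{\omega\in\mu}\omega^{-1}E_b(\omega a)=E_{b,1}(a)+E_{b,p}(a).\]
Since $E_{b,1}(a)=M_2(a,b)+L_{a\cdot b}-L_aL_b$, this is (\ref{defect}).

Suppose that $\kappa=0$. The pre-Lie identity follows from (\ref{defect}), because $M_2$ is symmetric. Moreover $E_{b,1}$ vanishes on $A$, so $t^2$ divides $E_b(tv)$ for every $v\in A$. Consider $f(t)=E_b(ta)\in\End(A)[t]$. For $0\le j<p$ and $v=\lambda_{ja}^{-1}a$, equation (\ref{equiv}) gives $f(j+t)=\lambda_{ja}E_b(tv)$. Thus $(t-j)^2$ divides $f$. These $p$ factors are pairwise comaximal in $\Z_p[t]$, so $f$ is divisible by a monic polynomial of degree $2p$. As $\deg f\le2p-3$, we get $f=0$. So every $E_{b,n}$ vanishes on $A$, and $E_{b,n}\equiv0$ for $n<p$ by Lemma \ref{facts}(1).

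The left side of (\ref{keyeq}) therefore has no component of degree less than $p-1$. Suppose that $P_c\not\equiv0$, and let $g$ be its lowest nonzero component, of degree $m$. Then $1\le m\le p-1$. The component of degree $m-1$ on the right of (\ref{keyeq}) is $Dg_x(b)$, so this vanishes for all $b$, contrary to Lemma \ref{facts}(2). Hence $P_c\equiv0$. By (\ref{Pn}) and Lemma \ref{polar}, $M_{n+1}(c,-)=\nabla_cM_n$ for $n<p$. Thus $M_n=C_n$ for all $n\le p$, and in particular $C_p=0$.
\end{proof}

\section{From pre-Lie rings to braces}

The \emph{truncated group of flows} of a pre-Lie $p$-ring $A$ is the operation
\begin{equation}\label{flow}
a\circ b=a+\lambda_ab,\qquad\lambda_a=\sum_{n=0}^{p-1}\frac{C_n(a^{\times n})}{n!}.
\end{equation}
It need not be associative. We call $A$ \emph{radical} if all these maps $\lambda_a$ are bijective. For associative rings this is the usual notion. A left nilpotent pre-Lie $p$-ring is radical, since $\lambda_a-\id$ maps $A^i$ into $A^{i+1}$.

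\begin{theorem}\label{back}
Let $A$ be a pre-Lie $p$-ring. Then (\ref{flow}) defines a brace if and only if $A$ is radical, $C_p=0$ and $\kappa=0$.
\end{theorem}
\begin{proof}
Suppose that (\ref{flow}) defines a brace. Then $A$ is radical, and the brace has degree less than $p$, with $M_n=C_n$ for $n<p$. For odd $p$ we have $M_2=C_2$, so $\kappa=0$ by (\ref{defect}). For $p=2$ this holds trivially. Theorem \ref{main} now gives $C_p=0$.

Conversely, assume the three conditions. By (\ref{Pn}) and $C_p=0$ we have $P_c\equiv0$, so Lemma \ref{key} gives $X_cE_b=L_cE_b$ for all $c$. If $E_b\not\equiv0$, it follows that its lowest nonzero component has zero derivative. This component has degree between $1$ and $2p-3$, and if the degree is $p$ it vanishes on $A$ because $\kappa=0$. This contradicts Lemma \ref{facts}(2). Hence
\[D\lambda_x(\lambda_xb)=\lambda_xL_b\qquad(x\in\tilde A,\ b\in A).\]

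Fix $a\in A$ and put $H(x)=\lambda_{a\circ x}-\lambda_a\lambda_x$. This is a sum of forms of degrees $1,\dots,p-1$. Using the last identity at $x$ and at $a\circ x$, we get
\[(Y_bH)(x)=D\lambda_{a\circ x}(\lambda_a\lambda_xb)-\lambda_a\lambda_xL_b=H(x)L_b-D\lambda_{a\circ x}\bigl(H(x)b\bigr).\]
If $H$ had a lowest nonzero component, of degree $m$, the right side would have no component of degree $m-1$. The lowest component of $H$ would then have zero derivative, which is impossible. So $H\equiv0$, and (\ref{brace}) holds.
\end{proof}

\section{The one-to-one correspondence}

Call a $p$-brace \emph{admissible} if it has degree less than $p$ and $\kappa=0$. Call a pre-Lie $p$-ring \emph{admissible} if it is radical, has degree less than $p$, and $\kappa=0$.

\begin{theorem}\label{corr}
Formulas (\ref{av}) and (\ref{flow}) are mutually inverse bijections between the admissible braces and the admissible pre-Lie rings on any abelian $p$-group. They preserve homomorphisms, the degree, and the chains $A^i$, $A^{(i)}$, $A^{[i]}$. No other pre-Lie ring gives a brace by (\ref{flow}), and no other brace is obtained in this way.
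\end{theorem}
\begin{proof}
By Theorem \ref{main}, formula (\ref{av}) takes an admissible brace to an admissible pre-Lie ring with $C_n=M_n$, and (\ref{flow}) recovers the brace. By Theorem \ref{back}, formula (\ref{flow}) gives a brace exactly for the admissible pre-Lie rings. That brace is admissible, and (\ref{av}) recovers the product by Proposition \ref{biadd}. The degrees agree because $C_n=M_n$, and both formulas commute with homomorphisms.

Let $U,V$ be left ideals of the brace. By (\ref{av}) they are left ideals of the pre-Lie ring, and $U\cdot V\subseteq U*V$. By (\ref{flow}), for $u\in U$ and $v\in V$ the element $u*v$ is a combination of elements $L_{u_1}\cdots L_{u_r}v$ with $r\ge1$ and $u_i\in U$. So $U*V=U\cdot V$, and the chains agree by induction.
\end{proof}

\begin{corollary}\label{cordeg}
Let $2d\le p$. Formulas (\ref{av}) and (\ref{flow}) give a one-to-one correspondence between the $p$-braces of degree at most $d$ and the radical pre-Lie $p$-rings of degree at most $d$. The finite braces correspond to the finite left nilpotent pre-Lie rings.
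\end{corollary}
\begin{proof}
A nonzero term of (\ref{kappa}) requires $j\le d$ and $p+1-j\le d$, which is impossible. The last statement holds because finite $p$-braces are left nilpotent.
\end{proof}

For $d=1$ this is Rump's correspondence between two-sided braces and radical rings, in the case of $p$-groups. For an example with $d=2$, let $K=\F_p[t]/(t^N)$ with $N\ge 3$, and define a brace on $tK\oplus K$ by
\[\lambda_{(x,u)}(x',u')=\bigl((1+x)x',(1+x)^2u'\bigr).\]
The corollary applies for all $p\ge5$, although the adjoint group has class $N$.

We turn to the nilpotency index. Say that an endomorphism of $(A,+)$ \emph{raises by $m$} if it maps each $A^{[j]}$ into $A^{[j+m]}$.

\begin{lemma}\label{filt}
Let $A$ be a $p$-brace, $x\in A$ and $a_r\in A^{[i_r]}$. Then $\lambda([x]\delta_{a_1}\cdots\delta_{a_n})$ raises by $i_1+\dots+i_n$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being clear. By (\ref{trans}) we may assume that $x=0$, since $\lambda_x^{\pm1}$ preserves each $A^{[i]}$. Put $a=a_1$ and $u=\delta_{a_2}\cdots\delta_{a_n}$. By (\ref{trans}),
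\begin{equation}\label{rec}
\lambda(\delta_au)=(\lambda_a-\id)\lambda(u)-\lambda\bigl([a]({}^au-u)\bigr).
\end{equation}
The first term raises by $\sum i_r$ by induction. Also ${}^a\delta_b-\delta_b=[b]\delta_{a*b}$, so
\[{}^au-u=\sum_{r=2}^n[a_r]\,\delta_{\lambda_aa_2}\cdots\delta_{\lambda_aa_{r-1}}\,\delta_{a*a_r}\,\delta_{a_{r+1}}\cdots\delta_{a_n}.\]
Each summand has $n-1$ factors $\delta$, and $a*a_r\in A^{[i_1+i_r]}$. So the inductive hypothesis applies to the second term too.
\end{proof}

\begin{corollary}\label{corind}
Let $k\le p+1$. Formulas (\ref{av}) and (\ref{flow}) give a one-to-one correspondence between the strongly nilpotent $p$-braces of index $k$ and the nilpotent pre-Lie $p$-rings of index $k$. One may use $\cdot_T$ in place of (\ref{av}) whenever $k\le|T|+2$.
\end{corollary}
\begin{proof}
We may assume $k\ge2$. By Lemma \ref{filt}, a brace of index $k$ has degree at most $k-2<p$. Expanding $\lambda$ at $\omega_1a_1+\dots+\omega_na_n$ and averaging over each $\omega_r$ gives
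\[M_n(a_1,\dots,a_n)=\lambda\bigl((\pi_\mu\delta_{a_1})\cdots(\pi_\mu\delta_{a_n})\bigr).\]
So this operator raises by $\sum i_r$ when $a_r\in A^{[i_r]}$. Thus $\kappa(a,b)$ raises by $p+1$, and is zero.

In a pre-Lie ring, $C_p(a_1,\dots,a_p)c$ and $\kappa(a,b)c$ are combinations of products of $p+1$ and $p+2$ elements respectively, so they vanish if the index is $k$. Now apply Theorem \ref{corr} and Proposition \ref{biadd}.
\end{proof}

\section{The bounds are best possible}

For $k\ge3$ the bound $k-2$ on the degree is attained. Let $V=\F_p^k$, let $I_V$ be the augmentation ideal of $\F_p[V]$, and let $N=\F_p[V]/I_V^{k-1}$. The brace $V\oplus N$ with $\lambda_{(v,u)}(v',u')=(v',[v]u')$ has index $k$ and degree $k-2$. By Proposition \ref{biadd}, the product $\cdot_T$ is not biadditive on it when $k>|T|+2$. In particular (\ref{av}) fails at $k=p+2$. We now show that changing the formula does not help.

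\begin{theorem}\label{noind}
Let $k\ge p+2$. There is a finite one-generator pre-Lie algebra over $\F_p$ of index $k$ whose cardinality exceeds that of every one-generator $\F_p$-brace of index at most $k$.
\end{theorem}
\begin{proof}
Let $F$ be the free pre-Lie algebra over $\F_p$ on one generator $x$, modulo all products of $k$ elements. It is finite. It maps onto the pre-Lie algebra with basis $e_1,\dots,e_{k-1}$ in which the only nonzero products of basis elements are $e_1\cdot e_i=e_{i+1}$ for $i<k-1$. Hence $F$ has index $k$, and the relation
\begin{equation}\label{restr}
(L_x^{p-1}x)\cdot x=L_x^px
\end{equation}
fails in $F$. (This relation is an instance of Dzhumadil'daev's restricted identity \cite{Dz}.)

Let $A$ be an $\F_p$-brace with $A^{[k]}=0$, generated by $x$. The operation $*$ makes $G=\bigoplus A^{[i]}/A^{[i+1]}$ a pre-Lie algebra, as in \cite{Iyudu}. Indeed, for $a\in A^{[i]}$ and $b\in A^{[j]}$ the operator $\lambda(\delta_a\delta_b)$ raises by $i+j$, so the product is well defined and bilinear. By (\ref{rec}) and Lemma \ref{filt}, this operator equals $(\lambda_a-\id)(\lambda_b-\id)-(\lambda_{a*b}-\id)$ modulo operators raising by $i+j+1$. Its symmetry in $a,b$ gives the pre-Lie identity.

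The algebra $G$ is generated by the class of $x$, so it is a quotient of $F$. The $p$-th power of $x$ in $(A,\circ)$ is
\[y=\sum_{i<p}\lambda_x^ix=(\lambda_x-\id)^{p-1}x,\]
and $\lambda_y-\id=(\lambda_x-\id)^p$. So (\ref{restr}) holds in $G$, and $|A|=|G|<|F|$.
\end{proof}

\begin{theorem}\label{nodeg}
Let $2d>p$. It is impossible to define a pre-Lie product $\bullet$ on the additive group of each finite strongly nilpotent $\F_p$-brace of degree at most $d$ so that brace homomorphisms preserve $\bullet$, and $a\bullet b=a*b$ whenever $A^{[3]}=0$. In particular, (\ref{av}) is not a pre-Lie product on some such brace.
\end{theorem}
\begin{proof}
We may assume that $d=\lfloor p/2\rfloor+1$. Let $K=\F_p[t]/(t^{p+1})$, and write $g=1+x$ for $x\in tK$. Define braces $S_i=tK\oplus K$ and $B_{i,j}=tK\oplus K\oplus K\oplus K$ by
\begin{align*}
\lambda_{(x,u)}(x',u')&=(gx',\ g^iu'),\\
\lambda_{(x,u,v,w)}(x',u',v',w')&=(gx',\ g^iu',\ g^jv',\ g^{i+j}w'+ug^jv').
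\end{align*}
Identity (\ref{brace}) follows from $1+x+gx'=gg'$ and $ug^jg'^j+g^{i+j}u'g'^j=(u+g^iu')(gg')^j$, where $g'=1+x'$. These braces are right nilpotent, hence strongly nilpotent. We use $B_{i,j}$ for
\[(i,j)=(1,0),\ (1,1),\ \dots,\ (1,d-1)\quad\text{and}\quad(i,j)=(p-d+1,\,d-1).\]
Each of these has degree at most $d$. For the last pair this is because $p-d+1\le d$ and the function $g^p=1+x^p$ has degree $1$. Likewise $S_0,\dots,S_d$ and $S_p$ have degree at most $d$.

Suppose that $\bullet$ exists. For each $r\in K$ the map $(x,u)\mapsto(x,ru)$ is an endomorphism of $S_i$. Hence there are $\varphi_i,\psi_i\in K$ such that, in $S_i$,
\[(t,0)\bullet(0,u)=(0,\varphi_iu),\qquad(0,u)\bullet(t,0)=(0,\psi_iu).\]
The second projection of $S_0$ is a homomorphism onto a brace with zero product $*$, so $\varphi_0=\psi_0=0$. The brace $S_p$ maps onto $(tK/t^2K)\oplus K$ with $(x,u)*(x',u')=(0,x^pu')$. This quotient has index $3$, so $\varphi_p=t^p\ne0$.

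In $B_{i,j}$, the first summand together with the second, third or fourth forms a subbrace isomorphic to $S_i$, $S_j$ or $S_{i+j}$ respectively. The last three summands form a subbrace of index $3$, on which $(u,v,w)\bullet(u',v',w')=(0,0,uv')$. Put $a=(t,0,0,0)$, $b=(0,1,0,0)$ and $c=(0,0,1,0)$. The identities $[L_b,L_c]a=L_{[b,c]}a$ and $[L_a,L_b]c=L_{[a,b]}c$ for $\bullet$ become
\[\psi_j=\psi_{i+j},\qquad\varphi_{i+j}-\varphi_j=\varphi_i-\psi_i.\]
The pairs $(1,j)$ give $\psi_j=0$ and $\varphi_j=j\varphi_1$ for all $j\le d$. The last pair then gives $\varphi_p=p\varphi_1=0$, a contradiction.

Finally, (\ref{av}) commutes with homomorphisms. It agrees with $*$ when $A^{[3]}=0$, since the degree is then at most $1$.
\end{proof}

\section{Applications: braces of cardinality $p^n$}

For a pre-Lie $p$-ring $A$ let $\hat A=\Z_p\one\oplus A$, and extend $L_y$ to $\hat A$ by $\hat L_y\one=y$. The map $y\mapsto\hat L_y$ is a faithful representation of the Lie ring of $A$. We need the following case of Trappeniers' theorem \cite{Tr}; one direction goes back to \cite{S2}. For completeness we recall why it holds.

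\begin{lemma}\label{laz}
Let $n<p$. If $A$ is a left nilpotent pre-Lie ring of cardinality $p^n$, then $W(y)=e^{\hat L_y}\one-\one$ is a bijection of $A$, and $\lambda_{W(y)}=e^{L_y}$ defines a brace, the group of flows. Every brace of cardinality $p^n$ arises in this way.
\end{lemma}
\begin{proof}
Start with either a left nilpotent pre-Lie ring or a brace. Let $N$ be the ring of endomorphisms of $\hat A$ which map $\hat A$ into $A$ and each $A^i$ into $A^{i+1}$. Then $N^p=0$. By Lazard's correspondence \cite[Chapter 10]{K}, the exponential map matches the Lie subrings of $N$ with the subgroups of $1+N$. Also $Z\one=0$ if and only if $e^Z\one=\one$. So Lie subrings of order $p^n$ on which evaluation at $\one$ is injective match subgroups with the same two properties. The former are the sets $\{\hat L_y\}$ of pre-Lie structures. The latter are the groups of maps $\one\mapsto\one+a$, $b\mapsto\lambda_ab$ of brace structures.
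\end{proof}

Fix $a\in A$, and put $a_1=a$ and $a_{j+1}=a_j\cdot a$. The \emph{weight} of a word $\hat L_{a_{j_1}}\cdots\hat L_{a_{j_r}}$ is $j_1+\dots+j_r$. A \emph{central chain} in a pre-Lie ring of cardinality $p^n$ is a chain of subgroups $A=A_1\supset\dots\supset A_{n+1}=0$ with $A\cdot A_i+A_i\cdot A\subseteq A_{i+1}$. Put $A_i=0$ for $i>n$. Central chains of braces are defined with $*$. In the strongly nilpotent case one obtains a central chain by refining the chain $A^{[i]}$.

\begin{lemma}\label{words}
Let $A$ be a left nilpotent pre-Lie ring of cardinality $p^n$.
\begin{enumerate}
\item If $n<p$, every word of weight greater than $n^2$ is zero.
\item If $A$ has a central chain, every word of weight greater than $n^2/4$ annihilates $A$ and maps $\one$ into $A_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $R_yz=z\cdot y$. We use a classical trace argument (see \cite{He,Se}) on $A/pA$. Both $L_y$ and $L_y-R_y=[y,-]$ are nilpotent, the latter because $\hat L_y$ is. So $\tr R_y=0$. The pre-Lie identity gives $[L_y,R_a]=R_{y\cdot a}-R_aR_y$, whence $\tr(R_a^{i+1}R_y)=\tr(R_a^iR_{y\cdot a})$. Therefore $\tr R_a^j=\tr R_{a_j}=0$ for all $j\ge1$.

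As $n<p$, Newton's identities show that $R_a$ is nilpotent on $A/pA$, hence on $A$. Thus $R_a^n=0$, and $a_j=0$ for $j>n$. A nonzero word also has at most $n$ letters, so its weight is at most $n^2$.

(2) The identity $L_yL_c=L_cL_y+L_{[y,c]}$ gives, by induction on $s$,
\begin{equation}\label{shift}
A_j\cdot A^s\subseteq A_{j+s}\qquad(j,s\ge1).
\end{equation}
Note that $a_j\in A_j$. So a word with $r$ letters and largest index $j$ maps $A$ into $A_{j+r}$, and $\one$ into $A_{j+r-1}$. Its weight is at most $jr\le(j+r)^2/4$. If the weight exceeds $n^2/4$, then $j+r>n$.
\end{proof}

\begin{theorem}\label{order}
Formulas (\ref{av}) and (\ref{flow}) give a one-to-one correspondence
\begin{enumerate}
\item between braces and left nilpotent pre-Lie rings of cardinality $p^n$, if $n^2<p$;
\item between right nilpotent braces and nilpotent pre-Lie rings of cardinality $p^n$, if $n^2<4p$.
\end{enumerate}
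The degree is at most $n^2$ in the first case and at most $n^2/4$ in the second.
\end{theorem}
\begin{proof}
Assume first that $n<p$. If a group of flows is right nilpotent, its central chain is also central for the pre-Lie ring. Indeed, $L_y=\log\lambda_{W(y)}$ maps $A_i$ into $A_{i+1}$. Hence $W(A_i)\subseteq A_i$, and $L_yA\subseteq W(y)*A\subseteq A_{i+1}$ for $y\in A_i$. By Lemma \ref{laz} and Theorem \ref{corr}, it is now enough to show that the group of flows of each pre-Lie ring in the statement is given by (\ref{flow}).

In the free associative $\mathbb Q$-algebra on letters $z_j$ of weight $j$, define
\[Q_0=1,\qquad mQ_m=\sum_{j=1}^m(-1)^{j-1}z_jQ_{m-j}.\]
The series $Q(t)=\sum Q_mt^m$ satisfies $Q'=\bigl(\sum_j(-t)^{j-1}z_j\bigr)Q$. By Magnus' theorem \cite{Ma}, the coefficients of $\log Q(t)$ are Lie polynomials in the $z_j$. Let $\Omega$ be the sum of those of weight less than $p$. Its coefficients have denominators prime to $p$. By the Dynkin--Specht--Wever lemma, it is a combination of iterated commutators with such coefficients. Moreover,
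\begin{equation}\label{magnus}
\sum_{i<p}\frac{\Omega^i}{i!}=\sum_{m<p}Q_m+\Theta,
\end{equation}
where $\Theta$ is a combination of words of weight at least $p$, again with denominators prime to $p$.

Substitute $z_j=\hat L_{a_j}$. Then $\Omega$ becomes $\hat L_y$ for some $y\in A$, and the left side of (\ref{magnus}) becomes $e^{\hat L_y}$. We have $Q_1\one=a$, and by induction
\[mQ_m\one=(-1)^{m}(a_{m-1}\cdot a-a_m)=0\qquad(2\le m<p).\]
Iterating $C_m(c,a^{\times(m-1)})=L_cC_{m-1}(a^{\times(m-1)})-(m-1)C_{m-1}(c\cdot a,a^{\times(m-2)})$ gives
\[\frac{C_m(a^{\times m})}{(m-1)!}=\sum_{j=1}^m(-1)^{j-1}L_{a_j}\frac{C_{m-j}(a^{\times(m-j)})}{(m-j)!}.\]
So $Q_m$ acts on $A$ as $C_m(a^{\times m})/m!$ for $m<p$.

By Lemma \ref{words}, $\Theta A=0$. Hence
\[e^{L_y}=\sum_{m<p}\frac{C_m(a^{\times m})}{m!},\qquad W(y)=a+z,\quad\text{where }z=\Theta\one.\]
In case (1) we have $z=0$. In case (2) we have $z\in A_n$, so $L_z=0$, $W(z)=z$, $\lambda_z=\id$ and $a+z=z\circ a$. In both cases $\lambda_a=\lambda_{W(y)}=e^{L_y}$, which is (\ref{flow}). The bounds on the degree follow by applying Lemma \ref{words} to $Q_m$.

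The remaining cases are $n=p=2$ and $n=p=3$ in (2). By Corollary \ref{corind} it suffices to show that $A^{[n+1]}=0$; the degree is then at most $n-1\le n^2/4$. For $n=2$ this is clear from a central chain. For $n=3$ we need the product of $A^{[2]}$ with itself to vanish. In a pre-Lie ring this follows from (\ref{shift}). In a brace, take $u\in A_2$ and $b,c\in A$. Then $u\circ b-b\circ u\in A_3$, and $\lambda$ is constant on cosets of $A_3$. So $\lambda_u$ and $\lambda_b$ commute, and $u*(b*c)=b*(u*c)=0$.
\end{proof}

The next corollary answers Question 1 of \cite{S1} in its original form. The existence of some bound can also be deduced directly from \cite{Tr}.

\begin{corollary}
Let $p$ be odd and let $A$ be an $\F_p$-brace of cardinality $p^n$. If the order of $2$ modulo $p$ is at least $n^2$, in particular if $p>2^{n^2}$, then $-\sum_{i=0}^{p-2}2^{-i}((2^ia)*b)$ is a pre-Lie product on $A$.
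\end{corollary}
\begin{proof}
We have $n^2<p$. Apply Theorem \ref{order} and Proposition \ref{biadd}.
\end{proof}

Finally we show that the bound in Theorem \ref{order}(2) is exact for odd $p$, and that right nilpotency cannot be omitted there.

\begin{proposition}\label{examples}
\begin{enumerate}
\item If $p$ is odd and $n^2\ge4p$, there is a right nilpotent $\F_p$-brace of cardinality $p^n$ on which (\ref{av}) is not biadditive.
\item If $p\ge5$ and $n\ge\frac32(\sqrt p+3)$, there is an $\F_p$-brace of cardinality $p^n$ on which (\ref{av}) is not biadditive.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition \ref{biadd} we need braces of degree at least $p$. Cardinality at most $p^n$ suffices, since we can add a direct summand with zero product $*$.

Let $2\le m<p$, and put $r=\lceil p/m\rceil$ and $\ell=mr-p+1$. Then
\[r<p,\qquad2\le\ell\le m,\qquad m(r-1)<p<mr\le2p-2.\]
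Suppose that $\chi\in\F_p[\alpha,\beta]$ has total degree at most $m$, and that
\begin{equation}\label{chi}
\chi\equiv c\,\alpha^m+c'\alpha^{m-\ell}\beta\pmod{\beta^2},\qquad cc'\ne0.
\end{equation}
Then $\alpha^{p-1}\beta$ occurs in $\chi^r$ with coefficient $rc^{r-1}c'\ne0$. No other monomial of degree at most $2p-2$ reduces to it modulo $\alpha^p-\alpha$ and $\beta^p-\beta$. By Lemma \ref{polar}, the function $\chi^r$ on $\F_p^2$ therefore has degree at least $p$.

Let $K=\F_p[t]/(t^{m+1})$. For $q\in1+tK$ let $\chi(q)$ be the coefficient of $t^m$ in $\log q$. This defines a homomorphism $1+tK\to\F_p$.

(1) Take $m=\min(\lfloor n/2\rfloor,p-1)$. Then $m\ge2$ and $m\lceil n/2\rceil\ge p$, so $m+r\le n$. Let $U$ be the ideal generated by $s$ in $\F_p[s]/(s^{r+1})$. On $tK\oplus U$ define
\[\lambda_{(x,u)}(y,v)=\bigl((1+x)y,\ e^{\chi(1+x)s}(y_1+v)-y_1\bigr),\]
where $y_1$ is the coefficient of $t$ in $y$. Multiplication by $1+x$ preserves $y_1$, so this is a linear action of the group $1+tK$, and (\ref{brace}) follows. The brace has cardinality $p^{m+r}$. It is right nilpotent, because $U$ acts trivially and the quotient by $U$ is the nilpotent ring $tK$. One matrix entry of $\lambda$ is $\chi(1+x)^r/r!$. For $x=\alpha t+\beta t^\ell$ the polynomial $\chi(1+x)$ has total degree $m$ and satisfies (\ref{chi}). So the brace has degree at least $p$.

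(2) Let $m$ be the least positive even integer with $m(m-1)\ge p$. Then $m<p$, $m<\sqrt p+3$, $r<m$, and $\ell$ is even. Let $x\mapsto\bar x$ be the automorphism $t\mapsto-t$ of $K$, and let $U=\{u\in tK:\bar u=u\}$. The map
\[\gamma:1+U\to1+tK,\qquad\gamma(q)=q^{1/2}e^{\chi(q)t},\]
is a homomorphism, and $\gamma(q)\overline{\gamma(q)}=q$. Form the group $tK\rtimes(1+U)$ with product $(x,q)(x',q')=(x+\gamma(q)x',qq')$. Transfer it to $A=tK\oplus U$ by the bijection $(x,u)\mapsto(x,q)$, where $q=1+u-x\bar x$. Writing $\gamma=\gamma(q)$ and using $\gamma\bar\gamma=q$, we obtain
\[(x,u)\circ(x',u')=(x,u)+\bigl(\gamma x',\ qu'+x\,\overline{\gamma x'}+\bar x\,\gamma x'\bigr).\]
The last bracket is additive in $(x',u')$. So $A$ is a brace, of cardinality $p^{3m/2}\le p^n$.

Since $r<m$, the coefficient of $t^r$ in $\gamma$ is a matrix entry of $\lambda$. Put $x=\alpha t$ and $u=\beta t^\ell$, so that $q=1+\alpha^2t^2+\beta t^\ell$. Then $\chi(q)$ has total degree $m$ and satisfies (\ref{chi}). The coefficient of $t^j$ in $q^{1/2}$ has degree at most $j$, and is zero for $j=1$. So our entry is $\chi(q)^r/r!$ plus terms of degree at most $j+m(r-j)$ with $j\ge2$. Since $j+m(r-j)\le m(r-1)<p$, the brace has degree at least $p$.
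\end{proof}

\end{document}
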